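\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\thH}{\theta_{\mathcal H}}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of existence and boundedness\\ for a singular phase field system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of the existence theorem of Bonetti, Colli, Fabrizio and
Gilardi for a phase field system with logarithmic diffusion and a singular entropy
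source. The source is comparable to a function of the temperature alone. As a
result, truncation is the only approximation needed, and one test function gives
all the a~priori bounds. We also give short proofs of the accompanying boundedness
and uniqueness theorems under their original hypotheses, in which the initial
phase is only in $H^1\cap L^\infty$.

\section{Introduction}

Phase field theories describe a change of phase through the absolute temperature
$\theta$ and an order parameter $\chi$. From a balance of entropy and a balance of
microforces, Bonetti, Colli, Fabrizio and Gilardi \cite{BCFG} derived the system
\begin{align}
 &\dt\bigl(\theta-G(\chi)\bigr)-\Delta\ln\theta+\beta(x,t,\theta)=\pi(x,t,\theta),
 \label{I1}\\
 &\dt\chi-\Delta\chi+F'(\chi)+G'(\chi)\theta=0 \label{I2}
\end{align}
in a three-dimensional domain, with a Dirichlet condition for $\theta$ and a
Neumann condition for $\chi$. They showed that a global weak solution exists and
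that $\chi$ stays in its physical range. Under further assumptions on the source
they also obtained boundedness of $\theta$ and uniqueness. We reprove these three
theorems without using any result of \cite{BCFG}.

\step{The model}
The entropy is $\theta-G(\chi)$ and its flux is $-\nabla\ln\theta$. The potentials
$F$ and $G$ determine the order of the transition. In the source, $\pi$ has linear
growth, while $\beta$ is monotone in $\theta$ and may be singular at zero and grow
arbitrarily fast at infinity.

\step{Earlier work}
The entropy balance approach goes back to \cite{BF,BCF}. Later papers such as
\cite{CC,CK} treat related systems, with the logarithm under the time derivative,
by Yosida approximation and time discretization. For
\eqref{I1}--\eqref{I2} with the source above, the only existence proof we know is
that of \cite{BCFG}. It uses the Yosida approximation of the logarithm and a smooth
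approximation of $\beta$, built by reflection, truncation and convolution in five
variables. Several auxiliary propositions and two a~priori estimates follow. The
proof that the approximating problem is solvable is omitted there.

\step{The existence proof}
Two observations remove most of this work. First, the structural assumption on
$\beta$ says that $\ln(1+|\beta|)$ has a bounded gradient in $(x,t)$. Hence
$\beta(x,t,r)$ is comparable to $b(r):=\beta(x_0,t_0,r)$, and we can test the
equation by $b(\theta)$ in place of $\beta(x,t,\theta)$. No derivative in $(x,t)$
then falls on $\beta$, so there is no need to smooth it. Second, we cut the
nonlinear part of the test function so that it vanishes on the range of the
initial and boundary data. Its product with $\dt\theta$ then has a nonnegative
integral and can be dropped. A single estimate results, and the passage to the
limit needs only almost everywhere convergence and Fatou's lemma.

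\step{Boundedness and uniqueness}
The proofs of these two theorems in the arXiv version of \cite{BCFG} infer
$\dt\chi\in L^4$ from $\dt\chi-\Delta\chi\in L^4$. Up to $t=0$ this requires
$\chi(0)\in W^{3/2,4}$, which is more than is assumed. We avoid this step. For
boundedness, an $L^2$ estimate that is uniform under parabolic rescaling is
followed by a level set iteration. For uniqueness, $\dt\chi\in L^2$ turns out to be
enough.

\step{Borrowed ideas}
The maximum principle for $\chi$, the harmonic lifting, the idea of bounding
$\beta(\theta)$ by testing with it, and the $H^{-1}$ method for uniqueness are all
in \cite{BCFG}. Truncation combined with a fixed point theorem is classical; see
\cite{JPR,KRS} for other thermal models. Lemma~\ref{chain} is the convexity argument
of Alt and Luckhaus \cite{AL}. Exponential weights are a standard route to uniformly
local estimates (see, e.g., \cite{EZ}). The iteration is that of De~Giorgi in
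Stampacchia's form \cite{St}, and local upper bounds for $\dt\theta=\Delta\ln\theta$
are proved in \cite{DGL}.

\step{Plan of the paper}
Section~\ref{Main} contains the statements. Section~\ref{Approx} solves the
truncated problem, and Section~\ref{Existence} completes the existence proof.
Sections~\ref{Bound} and~\ref{Uniq} treat boundedness and uniqueness.

\section{Main results}\label{Main}

Let $\Omega\subset\R^3$ be a bounded open set with $C^2$ boundary $\Gamma$. The
problem decouples on the finitely many components of $\Omega$, so we may take
$\Omega$ connected. Put $Q_t:=\Omega\times(0,t)$, $Q:=Q_T$, and
\[
 H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad V_0:=H^1_0(\Omega),\quad
 W:=\{v\in H^2(\Omega):\partial_nv=0\},
\]
with $H\subset V_0^*$ as usual. We are given constants
$0<\theta_*\le1\le\theta^*$ and $\chi_*<\chi^*$, and functions
$F,G\in C^2(\R)$, $\beta:Q\times(0,\infty)\to\R$ and $\pi:Q\times\R\to\R$ such that
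\begin{align}
 &F\text{ is bounded below},\qquad G\ge0,\label{hFG}\\
 &F',G'\le0\text{ in }(-\infty,\chi_*),\qquad F',G'\ge0\text{ in }(\chi^*,\infty),
 \label{hsign}\\
 &\beta\text{ is Lipschitz on }Q\times[\delta,1/\delta]\text{ for every }\delta\in(0,1),
 \label{hlip}\\
 &\beta(x,t,\cdot)\text{ is nondecreasing},\qquad \beta(x,t,1)=0,\label{hmon}\\
 &|\nabla\beta(\cdot,r)|+|\dt\beta(\cdot,r)|\le M_\beta(1+|\beta(\cdot,r)|)
 \quad\text{a.e.\ in }Q,\text{ for every }r>0,\label{hxt}\\
 &\pi\text{ is Carath\'eodory},\qquad |\pi(x,t,r)|\le\lambda|r|+\pi_0(x,t),
 \qquad\pi_0\in L^2(Q),\label{hpi}
\end{align}
where $M_\beta,\lambda\ge0$ are constants. We write $\beta(v)$ for
$\beta(x,t,v(x,t))$, and likewise for $\pi$ and $R:=\pi-\beta$. The data satisfy
\begin{align}
 &\theta_\Gamma\in L^2(0,T;H^{1/2}(\Gamma))\cap H^1(0,T;H^{-1/2}(\Gamma)),\qquad
 \theta_0\in H,\qquad\chi_0\in V,\label{hd1}\\
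 &\theta_*\le\theta_\Gamma\le\theta^*,\qquad\theta_*\le\theta_0\le\theta^*,\qquad
 \chi_*\le\chi_0\le\chi^*\qquad\text{a.e.}\label{hd2}
\end{align}
These are the hypotheses of \cite{BCFG}, less some conditions on the derivatives of
$\beta$ that we do not need. As there, a \emph{solution} is a triplet
$(\theta,\chi,\xi)$ with
\begin{align*}
 &\theta\in L^\infty(0,T;H),\qquad\theta>0\text{ a.e.},\qquad\ln\theta\in L^2(0,T;V),
 \qquad\chi\in L^2(0,T;W)\cap H^1(0,T;H),\\
 &G(\chi),\,F'(\chi),\,G'(\chi),\,\xi\in L^2(Q),\qquad
 \dt(\theta-G(\chi))\in L^2(0,T;V_0^*),
\end{align*}
which satisfies
\begin{align}
 &\dt(\theta-G(\chi))-\Delta\ln\theta+\xi=\pi(\theta)\quad\text{in }L^2(0,T;V_0^*),
 \qquad\xi=\beta(\theta),\label{P1}\\
 &\dt\chi-\Delta\chi+F'(\chi)+G'(\chi)\theta=0\quad\text{a.e.\ in }Q,\label{P2}\\
 &\ln\theta=\ln\theta_\Gamma\text{ on }\Gamma\times(0,T),\qquad
 (\theta-G(\chi))(0)=\theta_0-G(\chi_0),\qquad\chi(0)=\chi_0.\label{P3}
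\end{align}

\begin{theorem}\label{thE}
Under assumptions \eqref{hFG}--\eqref{hd2}, problem \eqref{P1}--\eqref{P3} has a
solution. Every solution satisfies $\chi_*\le\chi\le\chi^*$ a.e.\ in $Q$.
\end{theorem}

\begin{theorem}\label{thB}
Assume \eqref{hFG}--\eqref{hd2} and $\pi_0\in L^q(Q)$ for some $q>5/2$. Then
$\theta\in L^\infty(Q)$ for every solution.
\end{theorem}

\begin{theorem}\label{thU}
Assume \eqref{hFG}--\eqref{hd2}, and let $R(x,t,\cdot)$ be Lipschitz on $(0,\infty)$,
uniformly in $(x,t)$. Then there is at most one solution with $\theta\in L^\infty(Q)$.
\end{theorem}

We use the following standard facts; see \cite{LM} for (a) and (b), and
\cite[Cor.~4]{Si} for (c).
\begin{itemize}
\item[(a)] For $g\in L^2(Q)$ and $w_0\in V$, the problem $\dt w-\Delta w=g$,
$w(0)=w_0$ has a unique solution in $L^2(0,T;W)\cap H^1(0,T;H)$. For $t\le T$,
\[
 \norm w_{L^2(0,t;W)}+\norm{\dt w}_{L^2(Q_t)}+\norm w_{L^\infty(0,t;V)}
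 \le c\bigl(\norm{w_0}_V+\norm g_{L^2(Q_t)}\bigr).
\]
\item[(b)] Let $a$ be measurable on $Q$ and lie between two positive constants. For
$g\in L^2(0,T;V_0^*)$ and $z_0\in H$, the problem $\dt z-\Div(a\nabla z)=g$,
$z(0)=z_0$ has a unique solution in $L^2(0,T;V_0)\cap H^1(0,T;V_0^*)$. Its norm is
bounded in terms of those two constants and the norms of $g$ and $z_0$. Functions
in this space belong to $C([0,T];H)$ and satisfy
$\frac d{dt}\norm z_H^2=2\langle\dt z,z\rangle$.
\item[(c)] If $X\subset B\subset Y$ are Banach spaces and the first embedding is
compact, then bounded subsets of $L^2(0,T;X)\cap H^1(0,T;Y)$ are relatively compact
in $L^2(0,T;B)$.
\end{itemize}
Let $\thH(t)$ be the harmonic extension of $\theta_\Gamma(t)$. Harmonic extension
maps $H^{1/2}(\Gamma)$ continuously into $V$ and, by transposition of $H^2$
regularity, $H^{-1/2}(\Gamma)$ into $H$. Together with the maximum principle, this
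gives
\begin{equation}\label{lift}
 \thH\in L^2(0,T;V)\cap H^1(0,T;H),\qquad\theta_*\le\thH\le\theta^*.
\end{equation}
The letter $c$ denotes constants that may change from line to line. They never
depend on the truncation index $n$ or on $t$.

\section{Approximating problems}\label{Approx}

Fix an integer $n\ge\max\{\theta^*,1/\theta_*\}$. Let $P$, $P_*$ and $P_n$ be the
projections of $\R$ onto $[\chi_*,\chi^*]$, $[\theta_*,\theta^*]$ and $[1/n,n]$,
respectively, and set
\[
 \ln_nr:=\int_1^r\frac{d\sigma}{P_n\sigma}\qquad(r\in\R).
\]
This function is increasing and Lipschitz, and it equals $\ln r$ on $[1/n,n]$. The
truncated problem is
\begin{align}
 &\dt\theta_n-\Delta\ln_n\theta_n=G'(P\chi_n)\dt\chi_n+R(P_n\theta_n)
 \quad\text{in }L^2(0,T;V_0^*),\label{A1}\\
 &\dt\chi_n-\Delta\chi_n+F'(P\chi_n)+G'(P\chi_n)P_n\theta_n=0
 \quad\text{a.e.\ in }Q,\label{A2}\\
 &\theta_n=\theta_\Gamma\text{ on }\Gamma\times(0,T),\qquad
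 \theta_n(0)=\theta_0,\qquad\chi_n(0)=\chi_0.\label{A3}
\end{align}

\begin{proposition}\label{propA}
Problem \eqref{A1}--\eqref{A3} has a solution in
\[
 \mathcal X:=\bigl(L^2(0,T;V)\cap H^1(0,T;V_0^*)\bigr)\times
 \bigl(L^2(0,T;W)\cap H^1(0,T;H)\bigr).
\]
\end{proposition}

\begin{proof}
Given $(\bar\theta,\bar\chi)\in L^2(Q)^2$, solve in turn the linear equations
\begin{align*}
 \dt\chi-\Delta\chi&=-F'(P\bar\chi)-G'(P\bar\chi)P_n\bar\theta,\\
 \dt\theta-\Div\bigl(\nabla\theta/P_n\bar\theta\bigr)
 &=G'(P\bar\chi)\dt\chi+R(P_n\bar\theta)
\end{align*}
with the conditions \eqref{A3}. This is done by (a), and by (b) applied to
$\theta-\thH$. The coefficient $1/P_n\bar\theta$ lies in $[1/n,n]$, and the
right-hand sides are bounded in $L^2(Q)$ independently of $(\bar\theta,\bar\chi)$.
So the map $(\bar\theta,\bar\chi)\mapsto(\theta,\chi)$ has bounded range in
$\mathcal X$. By (c), its range is relatively compact in $L^2(Q)^2$.

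The map is also continuous. Suppose its arguments converge in $L^2(Q)^2$. Along a
subsequence they converge a.e., and the images converge weakly in $\mathcal X$ and
strongly in $L^2(Q)^2$. Dominated convergence lets us pass to the limit in the two
linear equations. Uniqueness in (a) and (b) identifies the limit, so the whole
sequence of images converges. Schauder's theorem gives a fixed point, which solves
\eqref{A1}--\eqref{A3} because $\nabla\ln_n\theta=\nabla\theta/P_n\theta$.
\end{proof}

We need two lemmas. The first is the only place where \eqref{hxt} is used.

\begin{lemma}\label{compare}
There are a constant $K\ge1$ and a nondecreasing, locally Lipschitz function $b$ on
$(0,\infty)$ with $b(1)=0$ such that
\begin{equation}\label{comp}
 K^{-1}(1+|b(r)|)\le1+|\beta(x,t,r)|\le K(1+|b(r)|)\qquad\text{on }Q\times(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Fix $(x_0,t_0)\in Q$ and put $b(r):=\beta(x_0,t_0,r)$. For each $r$, the Lipschitz
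function $\ln(1+|\beta(\cdot,r)|)$ has gradient at most $M_\beta$ in $Q$, by
\eqref{hxt}. As $\Omega$ is bounded, connected and of class $C^2$, there is $d$ such
that any two points of $Q$ are joined in $Q$ by a path of length at most $d$. Take
$K=e^{M_\beta d}$.
\end{proof}

\begin{lemma}\label{chain}
Let $h:\R\to\R$ be nondecreasing and Lipschitz with $h(1)=0$, and put
$\hat h(r):=\int_1^rh\ge0$. Let $z\in L^\infty(0,T;H)\cap H^1(0,T;V_0^*)$ satisfy
$z(0)\in H$, $h(z(0))=0$ and $h(z)\in L^2(0,T;V_0)$. If $\rho\ge0$ is Lipschitz on
$\overline Q$, then for a.a.\ $t$
\[
 \int_\Omega\rho(t)\,\hat h(z(t))\le\int_0^t\langle\dt z,\rho h(z)\rangle
 +\int_{Q_t}\dt\rho\;\hat h(z).
\]
\end{lemma}

\begin{proof}
Extend $z$ by $z(0)$ for negative times, and note that $\hat h(z(0))=0$. For
$0<\tau<t$, convexity gives
$\hat h(z)-\hat h(z(\cdot-\tau))\le(z-z(\cdot-\tau))\,h(z)$. Multiplying by
$\rho/\tau$ and integrating over $Q_t$, we get
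\[
 \frac1\tau\int_{t-\tau}^t\int_\Omega\rho\,\hat h(z)
 -\int_{Q_{t-\tau}}\frac{\rho(\cdot+\tau)-\rho}\tau\,\hat h(z)
 \le\int_0^t\Bigl\langle\frac{z-z(\cdot-\tau)}\tau,\rho h(z)\Bigr\rangle.
\]
The difference quotients of $z$ converge to $\dt z$ in $L^2(0,T;V_0^*)$. Let
$\tau\to0$ at a Lebesgue point $t$ of $\int_\Omega\rho\,\hat h(z)$.
\end{proof}

\section{Existence}\label{Existence}

We now prove Theorem~\ref{thE}.

\step{The maximum principle argument}
Let $\chi$ be the phase in any solution of \eqref{P1}--\eqref{P3} or of
\eqref{A1}--\eqref{A3}. Since $\theta$ and $P_n\theta_n$ are positive,
\eqref{hsign} and the continuity of $F'$ and $G'$ give
$(\dt\chi-\Delta\chi)(\chi-P\chi)\le0$ a.e. Integrating over $Q_t$ and using
$\chi_0=P\chi_0$, we find
\[
 \frac12\norm{(\chi-P\chi)(t)}_H^2+\int_{Q_t}|\nabla(\chi-P\chi)|^2\le0.
\]
Hence $\chi=P\chi$. This proves the second assertion of the theorem and removes $P$
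from \eqref{A1}--\eqref{A2}.

\step{The a priori estimate}
Set
\[
 u_n:=\ln_n\theta_n,\qquad\xi_n:=\beta(P_n\theta_n),\qquad
 f_n:=G'(\chi_n)\dt\chi_n+\pi(P_n\theta_n),
\]
so that \eqref{A1} reads $\dt\theta_n-\Delta u_n+\xi_n=f_n$. As
$P_n\theta_n\le1+|\theta_n|$, fact (a) and \eqref{hpi} yield
\begin{equation}\label{fn}
 \norm{\chi_n}_{L^2(0,t;W)}+\norm{\dt\chi_n}_{L^2(Q_t)}+\norm{f_n}_{L^2(Q_t)}
 \le c\bigl(1+\norm{\theta_n}_{L^2(Q_t)}\bigr).
\end{equation}
We test \eqref{A1} by
\[
 v_n:=\theta_n-\thH+h_n(\theta_n),\quad\text{where}\quad
 h_n(r):=\gamma_n(r)-\gamma_n(P_*r),\quad\gamma_n(r):=\ln_nr+b(P_nr).
\]
The function $h_n$ is Lipschitz and nondecreasing, and it vanishes on
$[\theta_*,\theta^*]$. By \eqref{hd2}, $h_n(\theta_0)=0$ and both $h_n(\theta_n)$ and
$v_n$ belong to $L^2(0,T;V_0)$. We bound the three terms on the left from below.

\emph{Time derivative.} Lemma~\ref{chain} with $\rho=1$ gives
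$\int_0^t\langle\dt\theta_n,h_n(\theta_n)\rangle\ge0$ for a.a.\ $t$. Therefore, by (b)
and \eqref{lift},
\[
 \int_0^t\langle\dt\theta_n,v_n\rangle
 \ge\frac12\norm{(\theta_n-\thH)(t)}_H^2-c+\int_{Q_t}\dt\thH\,(\theta_n-\thH)
 \ge\frac14\norm{\theta_n(t)}_H^2-c-c\int_{Q_t}\theta_n^2.
\]

\emph{Diffusion.} We have $(1+h_n'(r))P_nr\ge\theta_*$ for a.a.\ $r$. Indeed,
$P_nr\ge\theta_*$ if $r\ge\theta_*$, while $h_n'(r)P_nr\ge1$ if $r<\theta_*$. Since
$\nabla\theta_n=(P_n\theta_n)\nabla u_n$, it follows that
\[
 \nabla u_n\cdot\nabla v_n\ge\theta_*|\nabla u_n|^2-\nabla u_n\cdot\nabla\thH
 \ge\frac{\theta_*}2|\nabla u_n|^2-c|\nabla\thH|^2.
\]

\emph{Singular source.} The functions $\thH$ and $\gamma_n(P_*\theta_n)$ are bounded
uniformly in $n$. So $v_n$ differs by a uniformly bounded function from
\[
 (\theta_n-1)+u_n+b(P_n\theta_n).
\]
These three terms and $\xi_n$ are all nonnegative where $\theta_n\ge1$ and all
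nonpositive where $\theta_n\le1$. By \eqref{comp},
\[
 \xi_nv_n\ge|\xi_n|\,|b(P_n\theta_n)|-c|\xi_n|\ge\frac{\xi_n^2}{2K}-c,
 \qquad|v_n|\le c\,(1+|\theta_n|+|u_n|+|\xi_n|).
\]

Adding up, we obtain for a.a.\ $t$
\[
 \norm{\theta_n(t)}_H^2+\int_{Q_t}\bigl(|\nabla u_n|^2+\xi_n^2\bigr)
 \le c+c\int_{Q_t}\theta_n^2+c\int_{Q_t}|f_n|\,(1+|\theta_n|+|u_n|+|\xi_n|).
\]
The trace of $u_n$ is the bounded function $\ln\theta_\Gamma$, so the
Poincar\'e--Friedrichs inequality gives
$\norm{u_n}_V\le c(1+\norm{\nabla u_n}_H)$. Young's inequality thus absorbs the
terms $|f_n||u_n|$ and $|f_n||\xi_n|$. By \eqref{fn}, what remains on the right is at
most $c+c\int_{Q_t}\theta_n^2$. Gronwall's lemma, \eqref{fn} and equation \eqref{A1}
now give
\begin{equation}\label{est}
 \norm{\theta_n}_{L^\infty(0,T;H)\cap H^1(0,T;V_0^*)}+\norm{u_n}_{L^2(0,T;V)}
 +\norm{\xi_n}_{L^2(Q)}+\norm{\chi_n}_{L^2(0,T;W)\cap H^1(0,T;H)}\le c.
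\end{equation}

\step{Conclusion of the proof}
By \eqref{est}, $\nabla\theta_n=(P_n\theta_n)\nabla u_n$ is bounded in
$L^2(0,T;L^1(\Omega))$. Apply (c) to $\theta_n$ with
$W^{1,1}(\Omega)\subset L^{6/5}(\Omega)\subset V_0^*$, and to $\chi_n$ with
$W\subset H\subset H$. Along a subsequence, $\theta_n\to\theta$ and $\chi_n\to\chi$
a.e.\ in $Q$, and the four sequences in \eqref{est} converge weakly or weakly star
in the spaces shown there.

At a point where $\theta_n\to\theta\le0$ we have $u_n\to-\infty$, because for every
$\varepsilon\in(0,1)$ eventually $u_n\le\ln_n\varepsilon=\ln\varepsilon$. By Fatou's
lemma and \eqref{est}, these points form a null set. Thus $\theta>0$ a.e., and at
almost every point $P_n\theta_n=\theta_n$ for large $n$. Consequently
\begin{gather*}
 u_n\to\ln\theta,\qquad\xi_n\to\beta(\theta)=:\xi,\qquad
 \pi(P_n\theta_n)\to\pi(\theta),\\
 F'(\chi_n)+G'(\chi_n)P_n\theta_n\to F'(\chi)+G'(\chi)\theta
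\end{gather*}
a.e.\ in $Q$. These sequences are bounded in $L^2(Q)$, so they converge weakly to
the same limits. Also $G'(\chi_n)\to G'(\chi)$ boundedly and a.e., whence
$G'(\chi_n)\dt\chi_n\to\dt G(\chi)$ weakly in $L^2(Q)$. This gives \eqref{P1} and
\eqref{P2}. The weak convergences preserve the trace of $u_n$ and the initial
values of $\theta_n$ and $\chi_n$, which gives \eqref{P3}. The required regularity
follows from \eqref{est} and the boundedness of $\chi$. \qed

\begin{remark}
The proof works for every Carath\'eodory function $\beta$ that satisfies
$(r-1)\beta(x,t,r)\ge0$ and the conclusion of Lemma~\ref{compare}. For example, one
may take $\beta=R_1(x,t)(1-r^{-2})$ with $R_1$ merely measurable and lying between
two positive constants.
\end{remark}

\section{Boundedness}\label{Bound}

We prove Theorem~\ref{thB}, taking $q<\infty$ without loss of generality. Let
$(\theta,\chi,\xi)$ be any solution, and put $u:=\ln\theta$ and
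$s:=\theta-G(\chi)\le\theta$. Since $\chi$ is bounded,
$G(\chi)\in L^2(0,T;V)\cap H^1(0,T;H)$. Hence $\theta\in H^1(0,T;V_0^*)$ and
$\theta(0)=\theta_0$.

We need two more classical properties of the linear problem in (a).
\begin{itemize}
\item[(d)] If $w_0=0$ and $g\in L^6(0,T;H)$, then $\dt w\in L^6(0,T;H)$. This is
de~Simon's maximal regularity theorem \cite{dS}.
\item[(e)] If $g=0$, then
$\norm{\dt w(t)}_{L^\infty(\Omega)}\le c\,t^{-1}\norm{w_0}_{L^\infty(\Omega)}$ for
$0<t\le T$. This is the dual form of the analyticity of the Neumann heat semigroup
on $L^1(\Omega)$; see \cite{AtE,Ou}.
\end{itemize}
As $\dt\chi-\Delta\chi\in L^\infty(0,T;H)$ and $\chi_0$ is bounded, they give a
splitting
\begin{equation}\label{split}
 \chi=w_1+w_2,\qquad\dt w_1\in L^6(0,T;H),\qquad|\dt w_2|\le c/t.
\end{equation}

\step{Rescaling}
Fix $x_0\in\Omega$ and $\ell\in(0,\sqrt T]$. We evaluate the unknowns at
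$(x_0+\ell x,\ell^2t)$ and keep their names. They are now defined on $D_1$, where
$D:=\ell^{-1}(\Omega-x_0)$ and $D_t:=D\times(0,t)$. In the rest of this section,
constants may depend on the solution but not on $x_0$ or $\ell$. Since
$\beta(\theta)\ge0$ where $\theta\ge1$, the equations give
\begin{equation}\label{resc}
 \dt s-\Delta u=f,\qquad f\le c\theta+p_0\ \text{ where }\theta\ge1,\qquad
 |\dt\chi-\Delta\chi|\le c(1+\theta).
\end{equation}
Here $f\in L^2(D_1)$, and $p_0(x,t):=\ell^2\pi_0(x_0+\ell x,\ell^2t)$ satisfies
$\norm{p_0}_{L^q(D_1)}\le\ell^{2-5/q}\norm{\pi_0}_{L^q(Q)}\le c$. With $B_a$ the ball
of radius $a$ about the origin, set
\[
 C_a:=(D\cap B_a)\times(1-a/3,1)\qquad(1\le a\le2).
\]
In the original variables, countably many of the cylinders $C_1$ cover $Q$. So it
suffices to prove that $u\le c$ a.e.\ in $C_1$.

\step{A weighted estimate}
Let $\rho(x):=e^{-|x|}$. Then $|\nabla\rho|\le\rho$, $\int_D\rho\le c$ and, by
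H\"older's inequality, $\int_{D_1}\rho p_0^2\le c$. Multiplying
$\dt\chi-\Delta\chi$ by $\rho\chi$ and recalling that $\chi$ is bounded, we get
$\int_{D_t}\rho|\nabla\chi|^2\le c+c\int_{D_t}\rho(|\nabla\chi|+\theta)$. Hence
\begin{equation}\label{wchi}
 \int_{D_t}\rho|\nabla\chi|^2\le c+c\int_{D_t}\rho\theta^2.
\end{equation}
Next, for $N\in\mathbb N$ put
\[
 h_N(r):=\min\{(r-\theta^*)^+,N\},\qquad E:=\{s>\theta^*\},\qquad
 E_N:=\{\theta^*<s<\theta^*+N\}.
\]
The function $h_N(s)$ is unchanged if $\theta$ is replaced by $\min\{\theta,N'\}$
with $N'$ large, and the latter is a Lipschitz function of $u$. Together with
\eqref{hd2} and $G\ge0$, this shows that $h_N(s)\in L^2(0,1;H^1_0(D))$ and
$h_N(s(0))=0$. Moreover,
\[
 \nabla h_N(s)=1_{E_N}\bigl(\theta\nabla u-\nabla G(\chi)\bigr),\qquad
 0\le h_N(s)\le\theta\,1_E,\qquad\theta\ge1\text{ on }E.
\]
Test the first equation of \eqref{resc} by $\rho h_N(s)$. Lemma~\ref{chain} gives,
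for a.a.\ $t$,
\[
 \int_D\rho\,\hat h_N(s(t))+\int_{E_N\cap D_t}\rho|\nabla u|^2
 \le\int_{E\cap D_t}\rho\Bigl(\bigl(|\nabla G(\chi)|+\theta\bigr)|\nabla u|
 +(c\theta+p_0)\theta\Bigr).
\]
Let $N\to\infty$ by monotone convergence, and absorb $|\nabla u|$ by Young's
inequality. Using $\theta\le(s-\theta^*)^++c$ and \eqref{wchi}, we arrive at
$\int_D\rho\theta^2(t)\le c+c\int_{D_t}\rho\theta^2$. By Gronwall's lemma,
$\int_D\rho\theta^2(t)\le c$ for a.a.\ $t\in(0,1)$.

Under the rescaling, the $L^6_tL^2_x$ norm of $\dt w_1$ gains the factor
$\ell^{2-3/2-1/3}=\ell^{1/6}$, and the bound on $\dt w_2$ in \eqref{split} is
unchanged. Therefore
\begin{equation}\label{loc}
 \bigl\|\,\theta+|\dt\chi|\,\bigr\|_{L^6(1/3,1;L^2(D\cap B_2))}\le c.
\end{equation}

\step{The level set estimate}
Let $1\le a<a'\le2$, $L:=1/(a'-a)$ and $k\ge\ln\theta^*$. Choose a Lipschitz
function $\zeta:\overline{D_1}\to[0,1]$ that equals $1$ on $C_a$, vanishes on
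$D_1\setminus C_{a'}$, and satisfies $|\nabla\zeta|+|\dt\zeta|\le cL$. Put
\[
 v:=(u-k)^+,\qquad A:=C_{a'}\cap\{u>k\},\qquad
 X^2:=\esssup_{0<t<1}\int_D(\zeta v)^2+\int_{D_1}|\nabla(\zeta v)|^2<\infty.
\]
As $v$ vanishes on $\partial D$, we may extend $\zeta v$ by zero to $\R^3$. The
Sobolev inequality there and interpolation give
\begin{equation}\label{sob}
 \norm{\zeta v}_{L^2(0,1;L^6(D))}+\norm{\zeta v}_{L^{10/3}(D_1)}\le cX.
\end{equation}
We have $v=h(\theta)$ with $h(r):=\ln\max\{r,e^k\}-k$, and
$v^2/2\le\hat h(\theta)\le\theta v$ because $k\ge0$. Test
$\dt\theta-\Delta u=f+G'(\chi)\dt\chi$ by $\zeta^2v$. Lemma~\ref{chain} with weight
$\zeta^2$ and the identity
$\nabla u\cdot\nabla(\zeta^2v)=|\nabla(\zeta v)|^2-v^2|\nabla\zeta|^2$ yield
\[
 X^2\le cL^2\int_Av^2+cL\int_A\bigl(\theta+|\dt\chi|\bigr)\zeta v+c\int_Ap_0\,\zeta v.
\]
Note that $v^6\le c\theta^2$. By H\"older's inequality, \eqref{loc} and \eqref{sob},
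the three integrals are at most
\[
 c|A|^{2/3},\qquad cX|A|^{1/3},\qquad cX|A|^{7/10-1/q},
\]
respectively. For the second one, the exponents are $(2,6,3)$ in space and $(6,2,3)$
in time. Since $|A|\le|B_2|$, we conclude that $X\le cL|A|^\alpha$, where
\[
 \alpha:=\min\Bigl\{\frac13,\ \frac7{10}-\frac1q\Bigr\}>\frac3{10}
\]
because $q>5/2$. By \eqref{sob} again, for every $k'>k$,
\begin{equation}\label{level}
 (k'-k)\,\bigl|C_a\cap\{u>k'\}\bigr|^{3/10}
 \le\frac c{a'-a}\,\bigl|C_{a'}\cap\{u>k\}\bigr|^\alpha.
\end{equation}

\step{Conclusion of the proof}
For $m>0$ and $j\ge0$ set
\[
 a_j:=1+2^{-j},\qquad k_j:=\ln\theta^*+m(1-2^{-j}),\qquad
 Y_j:=\bigl|C_{a_j}\cap\{u>k_j\}\bigr|^{3/10}.
\]
With $\varepsilon:=10\alpha/3-1>0$, inequality \eqref{level} becomes
$Y_{j+1}\le c_04^jm^{-1}Y_j^{1+\varepsilon}$, where $c_0$ does not depend on $j$,
$m$, $x_0$ or $\ell$. Also $Y_0\le Y:=|B_2|^{3/10}$. If we choose
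$m:=c_04^{1/\varepsilon}Y^\varepsilon$, induction gives
$Y_j\le4^{-j/\varepsilon}Y\to0$. Hence $u\le\ln\theta^*+m$ a.e.\ in $C_1$. \qed

\section{Uniqueness}\label{Uniq}

We return to the original variables and prove Theorem~\ref{thU}. Take two solutions
with $\theta_1,\theta_2\le M$, and put $\theta:=\theta_1-\theta_2$ and
$\chi:=\chi_1-\chi_2$. Both phases take values in $[\chi_*,\chi^*]$, so
$|\dt\chi-\Delta\chi|\le c(|\chi|+|\theta|)$. By (a) and Gronwall's lemma,
\begin{equation}\label{uchi}
 \norm{\dt\chi}_{L^2(Q_t)}+\norm\chi_{L^\infty(0,t;V)}\le c\norm\theta_{L^2(Q_t)}.
\end{equation}
The temperatures satisfy $\theta(0)=0$ and
$\dt\theta-\Delta(\ln\theta_1-\ln\theta_2)=f$, where
\[
 f:=G'(\chi_1)\dt\chi+\bigl(G'(\chi_1)-G'(\chi_2)\bigr)\dt\chi_2
 +R(\theta_1)-R(\theta_2).
\]
Let $\norm\cdot_*$ be the norm of $V_0^*$ dual to $\norm{\nabla\cdot}_H$. Since
$L^{6/5}(\Omega)\subset V_0^*$,
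\[
 \norm f_*\le c\bigl(\norm{\dt\chi}_H+\norm\chi_{L^3(\Omega)}\norm{\dt\chi_2}_H
 +\norm\theta_H\bigr).
\]
Then \eqref{uchi} and $\dt\chi_2\in L^2(Q)$ give
$\norm f_{L^2(0,t;V_0^*)}\le c\norm\theta_{L^2(Q_t)}$. Now test the equation for
$\theta$ by $(-\Delta)^{-1}\theta$, with the Dirichlet Laplacian. We have
$\ln\theta_1-\ln\theta_2\in L^2(0,T;V_0)$ and
$(\ln\theta_1-\ln\theta_2)\theta\ge\theta^2/M$, so
\[
 \frac12\norm{\theta(t)}_*^2+\frac1M\norm\theta_{L^2(Q_t)}^2
 \le c\,\norm\theta_{L^2(Q_t)}\norm\theta_{L^2(0,t;V_0^*)}.
\]
Young's inequality and Gronwall's lemma give $\theta=0$. Then $\chi=0$ by
\eqref{uchi}, and $\xi_1=\xi_2$. \qed

\end{document}
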